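# Vector-like Lepton Searches beyond the Pair Threshold at a Muon Collider in the 4321 Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projected reach of a 3 TeV muon collider for the vector-like leptons (VLLs) of the 4321 model is 1450 GeV, and pair production cannot take it past 1500 GeV. I show that the model contains a second process, $\mu^+\mu^-\to Z'^*\to E^\pm\tau^\mp$, whose strength is set by hypercharge and the lepton mixing angle. The same $Z'$ mediates the decay $E\to3\tau$. I derive a closed-form tree-level lower bound on the signal in a three-$\tau$ selection and compare it with an estimate of the background. For a 3.5 TeV leptoquark, $g_4=3$ and mixing sines of 0.8, a luminosity of $1\ \mathrm{ab}^{-1}$ covers VLL masses up to at least 2.3 TeV for every $Z'$ mass from 2.49 to 3.52 TeV, and up to 2.8 TeV near the resonance. With only $10\ \mathrm{fb}^{-1}$ the reach is 2.1–2.6 TeV for $Z'$ masses of 2.8–3.1 TeV. No simulation is used.

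## I. Introduction

The 4321 model [1,2] embeds the standard model (SM) in $\mathrm{SU}(4)\times\mathrm{SU}(3)'\times\mathrm{SU}(2)_L\times\mathrm U(1)'$, in order to obtain the vector leptoquark $U$ suggested by semileptonic $B$ decays. It also predicts a $Z'$, a colour octet and vector-like fermions. CMS saw a 2.8 standard deviation excess in a search for VLL pairs [3]. Later searches found no significant excess and set mass limits of 910 GeV (ATLAS [4]) and 830 GeV (CMS [5]).

A muon collider delivers its full energy to the hard process. Guo, Gao, Mao and Li [6] found that a 3 TeV machine with $10\ \mathrm{fb}^{-1}$ can exclude these VLLs up to 1450 GeV. To my knowledge this remains the best projection for this model and energy. It uses electroweak pair production, so more data can add at most 50 GeV. Recent projections for other VLL models go higher with larger machines [7,8], or with single production through mixing with the beam lepton [9,10]. A VLL that mixes only with the $\tau$ lacks that coupling.

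Reference [6] leaves out the $Z'$. Gauge symmetry, however, ties its mass to that of the leptoquark and places it near 3 TeV. This paper uses it to pass the pair threshold. The couplings, and the three-body VLL decays through off-shell vectors, are known from Ref. [2]. Four-lepton signals of a VLL and a $Z'$ at the LHC were also studied in Ref. [11]. What is new here is the muon collider channel, the analytic bounds on its branching fraction and acceptance, and the resulting reach.

## II. Physics processes

I use the original form of the model, in which the SM-like fermions are SU(4) singlets. There is one vector-like family $\Psi=(Q',L')\sim(\mathbf4,\mathbf1,\mathbf2,0)$, and it mixes with the third generation:

$$L'_L=c_\ell L_L-s_\ell\,\ell_L,\qquad Q'_L=c_qQ_L-s_q\,q_L .$$

Here $s_i,c_i$ are sines and cosines, $\ell=(\nu_\tau,\tau)$ and $q=(t,b)$. The doublet $L=(N,E)$ has mass $M$, and no other new particle is lighter. The new scalars are taken to be heavy.

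Let $\sin^2\theta=2g_Y^2/(3g_4^2)$ and $g_*=g_Y/(\sin\theta\cos\theta)$. The covariant derivative gives

$$\mathcal L\supset\Big(\frac{g_4}{\sqrt2}U_\mu\bar Q'\gamma^\mu L'+\text{h.c.}\Big)+g_*Z'_\mu\sum_\psi\bar\psi\gamma^\mu\,(Y_4-Y\sin^2\theta)\,\psi, \tag{1}$$

where $Y_4$ equals the hypercharge $Y$ on $\Psi$ and vanishes on SU(4) singlets. The leptoquark couples to $b\tau$ and $bE$ with weights $s_qs_\ell$ and $s_qc_\ell$. If both are nonzero, so is the $Z'\tau E$ coupling, which is proportional to $s_\ell c_\ell$.

With the two symmetry-breaking expectation values $v_1,v_3$ of Ref. [1],

$$M_U^2=\frac{g_4^2}{4}(v_1^2+v_3^2),\qquad M_{Z'}^2=\frac{g_4^2(3v_1^2+v_3^2)}{8\cos^2\theta}.$$

I take $v_1\le v_3$, which keeps the colour octet heavier than the leptoquark. Then

$$\rho\equiv\frac{M_U^2}{M_{Z'}^2\cos^2\theta}\in[1,2].$$

The benchmark is $M_U=3.5$ TeV and $g_4=3$, as in Ref. [4], with $s_q=s_\ell=0.8$ and $\alpha_Y=1/95$. It has $\sin^2\theta=0.0098$ and

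$$2.49\ \text{TeV}\le M_{Z'}\le3.52\ \text{TeV}. \tag{2}$$

The low end of this interval needs either a large mixing Yukawa coupling or the additional adjoint scalar of Ref. [2]. The formulas below depend only on the masses and apply in both cases.

**Production.** The muon couples to the $Z'$ with strength $-g_*\sin^2\theta\,Y_\mu$, and the $\tau E$ current with strength $g_*s_\ell c_\ell/2$. The product has magnitude $g_Y^2|Y_\mu|s_\ell c_\ell/(2\cos^2\theta)$. The large coupling $g_4$ has cancelled the small factor $\sin^2\theta$.

Define

$$x=\frac{M^2}{s},\qquad f=(1-x)^2\Big(1+\frac x2\Big),\qquad \chi=\frac{s}{\cos^2\theta\,(s-M_{Z'}^2+i\gamma s)} .$$

The function $f$ is the usual factor for a chiral current with one massive fermion. A massless helicity channel contributes $(4\pi\alpha_Y^2/3s)(Y_iY_f)^2/4$ to an unpolarized cross section. Summing over $Y_\mu=-\frac12,-1$ and both charges gives

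$$\sigma(E^\pm\tau^\mp)=\frac{4\pi\alpha_Y^2}{3s}\,\frac5{32}\,s_\ell^2c_\ell^2\,|\chi|^2f=0.723\ \mathrm{fb}\times|\chi|^2f\qquad(\sqrt s=3\ \text{TeV}). \tag{3}$$

A chiral coupling $g$ contributes $g^2/24\pi$ to $\gamma=\Gamma_{Z'}(s)/\sqrt s$. The lepton and quark doublets have $\sum Y^2=\frac12+\frac16$, and the heavy pairs are closed for $M\ge1.5$ TeV. Hence

$$\gamma\le\frac{g_*^2}{36\pi}\,(s_\ell^4+2s_\ell^2c_\ell^2f)\le0.05+0.056f. \tag{4}$$

The $\sin^2\theta$ terms reduce the doublet contribution by more than they add in other channels. I use the right-hand side of Eq. (4) throughout. Over the whole interval (2) it gives $|\chi|^2\ge6.9$.

The signal is $E\tau\to4\tau$. The backgrounds considered are:

- b1) three- and four-boson production;
- b2) $\tau^+\tau^-$ with $\gamma$, $Z$ or $W^+W^-$;
- b3) nonresonant four-$\tau$ production;
- b4) top production with misidentified jets;
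- b5) vector boson fusion (VBF) into $VVV$ and $\tau\tau V$.

## III. Analysis framework

The collider has unpolarized beams at $\sqrt s=3$ TeV. The signal is computed at tree level with massless SM fermions and a narrow $E$.

For initial-state radiation I keep only collisions that retain at least 99% of $s$, and treat them as having the nominal energy. The structure function [12] gives their fraction as

$$K=\Big(1+\frac{3b}4\Big)(0.01)^b=0.70,\qquad b=\frac{2\alpha}{\pi}\Big(\ln\frac s{m_\mu^2}-1\Big)=0.091 .$$

For hadronic $\tau$ decays I adopt the CMS working point quoted in Ref. [5]: 70% efficiency and 0.5% jet misidentification. I assume that 1% of photons are tagged, and that electrons and muons are rejected. These rates are taken to be flat within $|\eta|<2.5$, with no momentum threshold. Together with the SM branching fractions they give Table I.

**Table I.** Probability that a particle yields a $\tau$ tag.

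| $\tau$ | $W$ | $Z$ | $h$ | photon | jet |
|---|---|---|---|---|---|
| 0.454 | 0.06 | 0.031 | 0.08 | 0.01 | 0.005 |

A tagged $\tau$ carries a visible momentum fraction $z$. All signal $\tau$ leptons come from left-handed currents. For a hadronic system of squared mass $a\,m_\tau^2$ one then has $z=a+(1-a)u$, where $u\in[0,1]$ has density $1+\alpha_h(1-2u)$ [13]. I model the hadronic decays by three classes:

| Class | Weight | $a$ | $\alpha_h$ |
|---|---|---|---|
| one meson | 0.18 | 0 | 1 |
| two mesons | 0.40 | 0.19 | 0.45 |
| more mesons | 0.42 | 0.45 | 0.1 |

Counting only $z>0.1$ retains 96.6% of these decays, with $\langle1/z\rangle=2.11$. For the signal I therefore use

$$\epsilon=0.454\times0.966=0.438,\qquad \langle1/z\rangle\le\kappa=2.2 .$$

An event is selected if it has **three $\tau$ tags with $|\eta|<2.5$ whose pairwise visible masses all exceed $m_0=130$ GeV**. To ensure isolation, I count a signal event only if all four $\tau$ leptons are more than 0.4 rad apart. Two decay products of an on-shell $W$, $Z$ or Higgs boson always fail the mass cut, so each boson supplies at most one of the three tags.

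## IV. Analysis methods and results

### A. Branching fraction

Consider $E^-\to f_1f_2\bar f_3$, with $f_1$ a lepton. In the $E$ rest frame let $e_i=2E_i/M$ and $y_i=1-e_i=m_{jk}^2/M^2$, so that $y_1+y_2=e_3$. Define

$$r=\frac{M^2}{M_{Z'}^2},\qquad r_U=\frac{M^2}{M_U^2},\qquad d_i=\frac1{1-ry_i},\qquad d_U=\frac1{1-r_Uy_2}.$$

I neglect the widths in these off-shell propagators. I also neglect $\sin^2\theta$ against $s_\ell^2$, which changes the $Z'$-mediated rates by 3%.

All currents are left-handed, so a Fierz transformation gives every diagram the same spinor structure. For $s_q=s_\ell$, the coefficients from Eq. (1) in units of $C=g_4^2s_\ell^3c_\ell/(8M_U^2)$ are:

| Mode | Amplitude | Colour or symmetry factor |
|---|---|---|
| $\tau^-\tau^-\tau^+$ | $3\rho(d_1+d_2)$ | 1/2 |
| $\tau^-\nu\bar\nu$ | $3\rho d_1$ | 1 |
| $\tau^-b\bar b$ | $4d_U-\rho d_1$ | 3 |
| $\tau^-t\bar t$ | $-\rho d_1$ | 3 |
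| $\nu b\bar t$ | $4d_U$ | 3 |

As in muon decay, each width is $\Gamma_0=C^2M^5/(1536\pi^3)$ times the last column times the mean squared amplitude. The mean uses the normalized measure

$$d\Phi=12\,e_3(1-e_3)\,dy_1\,dy_2 .$$

Both $y_1$ and $y_2$ have density $2(1-y)^2(1+2y)$. Direct integration gives

$$\langle y_1\rangle=\tfrac3{10},\quad\langle e_3\rangle=\tfrac35,\quad\langle e_1^{-1}\rangle=\tfrac53,\quad\langle e_3^{-1}\rangle=2,\quad\langle e_3/e_1\rangle=\tfrac{13}{12}, \tag{5}$$

and

$$h(r)\equiv\langle d_1^2\rangle=\sum_{n\ge0}\frac{12\,r^n}{(n+3)(n+4)}=\frac{12}{r^4}\Big[(1-r)\ln(1-r)+r-\frac{r^2}2-\frac{r^3}6\Big].$$

The mixing also induces a Higgs coupling $y_\tau s_\ell/c_\ell$. It gives $\Gamma(\tau Z)+\Gamma(\tau h)=(y_\tau s_\ell/c_\ell)^2M/32\pi$, which equals $110\,(\mathrm{TeV}/M)^4\,\Gamma_0$ at the benchmark.

Now add all the modes, using $(d_1+d_2)^2/2\le d_1^2+d_2^2$ and $d_Ud_1\ge1+r_Uy_2+ry_1$. The total width obeys $\Gamma_E/\Gamma_0\le T$, where

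$$T=96h(r_U)+33\rho^2h(r)-24\rho\,[1+0.3(r+r_U)]+110\,(\mathrm{TeV}/M)^4. \tag{6}$$

For the three-$\tau$ mode, $d_i\ge1+ry_i$ gives the pointwise inequality

$$\tfrac12\,[3\rho(d_1+d_2)]^2\ge18\rho^2\,w,\qquad w=1+re_3. \tag{7}$$

The branching fraction is therefore at least

$$\mathcal B=\frac{18\rho^2(1+0.6r)}{T}. \tag{8}$$

### B. Acceptance

Since Eq. (7) is pointwise, the accepted fraction of all produced $E$ is at least $\mathcal B$ times the acceptance computed with the normalized weight $w/\langle w\rangle$. All probabilities below refer to this weight.

Label the recoiling $\tau$ by 0, and let $\vartheta_i$ be its angle to particle $i$ in the $E$ rest frame. The spinor factor for production and decay is $\langle12\rangle[3|\not p_E\gamma^\mu|0]$. Averaging over the beam direction contracts it with $-g_{\mu\nu}+q_\mu q_\nu/s$, where $q$ is the total momentum. The result is proportional to

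$$(p_1\cdot p_2)\,E_3\,[\,2(1+\cos\vartheta_3)+x(1-\cos\vartheta_3)\,].$$

At each Dalitz point, the direction of particle 0 thus has density $(1+P\cos\vartheta_3)/4\pi$, with $P=(2-x)/(2+x)$.

Two properties of the weight are needed.

First, **each $y_i$ has density at most 2**. Before normalization, the density of $y_1$ or $y_2$ is $\int_y^112e(1-e)(1+re)\,de\le2+r$. That of $y_3$ is $12e_3^2(1-e_3)(1+re_3)$. This is linear in $r$, at most $16/9$ at $r=0$ and at most 3 at $r=1$, so it too is at most $2+r$. Dividing by $\langle w\rangle=1+0.6r$ proves the claim.

Second, Eq. (5) gives

$$\frac1{\langle w\rangle}\sum_{i=1}^3\Big\langle\frac w{e_i}\Big\rangle=\frac{16/3+19r/6}{1+3r/5}\le\frac{16}3. \tag{9}$$

At least three of the four $\tau$ leptons are tagged with probability $4\epsilon^3-3\epsilon^4=0.226$. In such an event, choose a tagged triple at random. By symmetry it contains any given pair with probability 1/2. The event is accepted unless one of five things happens.

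1. **A chosen $\tau$ is outside the detector.** The initial state has $J=1$ and $J_z=\pm1$. The polar distribution of any final particle is therefore a mixture of $\frac38(1\pm c)^2$ and $\frac34(1-c^2)$, where $c$ is the cosine to the beam. Each puts less than 0.02 at $|\eta|>2.5$. The loss is at most $0.06$.

2. **Two decay products are within 0.4 rad.** Their laboratory energies satisfy $E_i+E_j\le(s+m_{ij}^2)/(2\sqrt s)$, while $m_{ij}^2\le(E_i+E_j)^2\sin^20.2$. Hence $m_{ij}^2<0.0101\,s$. With three pairs and densities at most 2, the loss is at most $0.0606/x$.

3. **A decay product is within 0.4 rad of particle 0.** Aberration gives $\tan^2(\vartheta_i/2)=x\tan^2(\vartheta_i^{\rm lab}/2)$. Particle 0 must then lie in a cap around particle $i$ that covers a fraction $u_*\le0.0411x$ of the sphere. This has probability $u_*[1+P(1-u_*)\cos\theta_{i3}]$, where $\theta_{i3}$ is the rest-frame angle between $i$ and 3. Momentum conservation implies $\cos\theta_{13}+\cos\theta_{23}\le0$. The loss is at most $0.0411x(3+P)$.

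4. **A chosen pair of decay products fails the mass cut.** This requires $y_k<m_0^2/(z_iz_jM^2)$, which has probability at most $2\kappa^2m_0^2/M^2$. Each of the three pairs is chosen half the time, so the loss is at most $3\kappa^2m_0^2/M^2\le0.0273/x$.

5. **A chosen pair containing particle 0 fails the mass cut.** Here $m_{0i}^2=(s-M^2)\,e_i\sin^2(\vartheta_i/2)$, and $\sin^2(\vartheta_i/2)$ has density at most $1+P$. By Eq. (9), the loss is at most $\frac83(1+P)\kappa^2m_0^2/(s-M^2)\le0.0243(1+P)/(1-x)$.

Adding the five losses shows that the acceptance is at least

$$A(x)=0.94-\frac{0.088}{x}-0.0411\,x\,(3+P)-\frac{0.0243\,(1+P)}{1-x}, \tag{10}$$

for every $Z'$ heavier than $E$. Combining Eqs. (3), (8) and (10) with $K$ and the tagging probability, the selected signal is at least

$$\boxed{\ \sigma_S=114\ \mathrm{ab}\times|\chi|^2\,f\,\mathcal B\,A\ } \tag{11}$$

### C. Backgrounds

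Unlike Eq. (11), the background is an estimate and not a bound. Table II multiplies production rates by the probability of three tags from Table I. It takes no credit for the angular and mass cuts, apart from removing pairs of tags from a single boson. The rates are obtained as follows.

- The multiboson rates are the inclusive leading-order values of Ref. [14].
- The Born rates are 12.5 fb for $\tau^+\tau^-$, 20 fb for $t\bar t$ and 466 fb for $W^+W^-$.
- Each additional electroweak boson is assigned the factor $(\alpha_W/4\pi)\ln^2(s/m_Z^2)=0.13$. This exceeds the ratios $\sigma(WWZ)/\sigma(WW)=0.07$ and $\sigma(WWZZ)/\sigma(WWZ)=0.04$ in Ref. [14].
- Replacing a $Z$ by a $\tau$ pair above $m_0$ costs $\alpha/\pi$ times a logarithm, taken as 0.01.
- The top rate is raised by half to allow for $tbW$ and $t\bar tV$, and every top event is given two extra jets.
- The VBF entries are order-of-magnitude allowances, with the triboson one guided by Refs. [15,16].

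**Table II.** Background estimate.

| Process | Rate [fb] | Tag probability | Selected [ab] |
|---|---|---|---|
| $WWZ$ | 33.3 | $1.1\times10^{-4}$ | 3.7 |
| other three or four massive bosons | 4.4 | $4.8\times10^{-4}$ | 2.1 |
| $WW\gamma$ | 61 | $3.6\times10^{-5}$ | 2.2 |
| $\tau\tau\gamma$ | 1.6 | $2.1\times10^{-3}$ | 3.3 |
| $\tau\tau Z$ | 1.6 | $6.4\times10^{-3}$ | 10.2 |
| $\tau\tau WW$ | 0.21 | $2.6\times10^{-2}$ | 5.4 |
| nonresonant $4\tau$ | 0.016 | 0.25 | 4.0 |
| top | 30 | $9\times10^{-5}$ | 2.7 |
| VBF $VVV$ | 25 | $2.2\times10^{-4}$ | 5.5 |
| VBF $\tau\tau V$ | 0.7 | $1.2\times10^{-2}$ | 8.7 |
| Total | | | 48 |

I adopt $\sigma_B=50$ ab, and also give results for a background four times larger.

### D. Results

The reach is the expected 95% CL exclusion under the $\mathrm{CL}_s$ prescription [17].

At $10\ \mathrm{fb}^{-1}$ there are 0.5 background events, so the median count is zero. Exclusion then needs 3.0 signal events, or $\sigma_S\ge300$ ab.

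At $1\ \mathrm{ab}^{-1}$ there are $B=50$ background events. The Asimov condition [18], $2[S-B\ln(1+S/B)]\ge1.96^2$, requires $\sigma_S\ge15.2$ ab.

As a stress test I also use the doubled threshold, 30.4 ab. It allows for any one of a halved signal, a fourfold background, or a 20% uncertainty on the background normalization.

**Table III.** The signal bound $\sigma_S$ in ab, and the mass reach rounded down to 0.1 TeV. Masses are in TeV. Only $1.5\ \text{TeV}\le M<M_{Z'}$ is considered.

| $M$ | $f$ | $A$ | $M_{Z'}=2.5$ | 2.8 | 3.0 | 3.1 | 3.25 | 3.52 |
|---|---|---|---|---|---|---|---|---|
| 1.5 | 0.633 | 0.492 | 130 | 430 | 1200 | 650 | 180 | 35 |
| 2.0 | 0.377 | 0.604 | 92 | 360 | 1300 | 630 | 150 | 28 |
| 2.3 | 0.220 | 0.613 | 46 | 210 | 970 | 410 | 90 | 16 |
| 2.5 | 0.126 | 0.596 | – | 110 | 610 | 230 | 49 | 8.9 |
| 2.7 | 0.0507 | 0.535 | – | 34 | 230 | 84 | 17 | 3.0 |
| 2.8 | 0.0238 | 0.455 | – | – | 92 | 32 | 6.5 | 1.2 |
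| **Reach, 10 fb⁻¹** | | | – | **2.1** | **2.6** | **2.4** | – | – |
| **Reach, 1 ab⁻¹** | | | **2.4** | **2.7** | **2.8** | **2.8** | **2.7** | **2.3** |
| Stress test, 1 ab⁻¹ | | | 2.4 | 2.7 | 2.8 | 2.8 | 2.6 | 1.9 |

For example, $M=2.3$ TeV and $\rho=1$ give $h(r)=1.363$, $h(r_U)=1.368$, $T=150$, $\mathcal B=0.151$ and $|\chi|^2=7.07$, so that $\sigma_S=16.4$ ab.

Six of the reaches fall between the tabulated masses. At $(M,M_{Z'})=(2.1,2.8)$, $(2.6,3.0)$ and $(2.4,3.1)$, Eq. (11) gives 312, 413 and 323 ab. At $(2.4,2.5)$, $(2.6,3.25)$ and $(1.9,3.52)$ it gives 32, 31 and 31 ab.

The 2.3 TeV reach holds on the whole interval (2), and not only at the tabulated points. To see this, take $1.5\le M\le2.3$ TeV and write

$$\frac1{\mathcal B}=F_1+F_2,\qquad F_2=\frac{11\,h(r)}{6(1+0.6r)} .$$

By Eq. (6), $F_1$ falls at least as fast as $\rho^{-2}$ at fixed $M$. At $\rho=1$ it is at most 5.2, and at most 4.65 if $M\ge2.1$ TeV. The function $F_2$ increases with $r$. It is at most 2.08 for $\rho\le1.2$ and at most 2.87 for $\rho\le2$.

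Treating $\rho\le1.2$ and $\rho\ge1.2$ separately gives $\mathcal B\ge0.137$ everywhere, and $\mathcal B\ge0.148$ for $M\ge2.1$ TeV. Also $|1-M_{Z'}^2/s|\le0.375$ throughout the interval. Therefore

$$\sigma_S\ge114\times6.9\times0.323\times0.137\times0.49\ \mathrm{ab}>17\ \mathrm{ab}\qquad(1.5\le M\le2.1\ \text{TeV}),$$

$$\sigma_S\ge114\times7.0\times0.219\times0.148\times0.61\ \mathrm{ab}>15.7\ \mathrm{ab}\qquad(2.1\le M\le2.3\ \text{TeV}).$$

Both exceed the required 15.2 ab.

The same bounds hold for $0.6\le s_q=s_\ell\le0.8$. In that range $s_\ell^2c_\ell^2$ is no smaller than at the benchmark. The width bound (4) is no larger, and neither is the last term of Eq. (6), which scales as $(s_\ell c_\ell)^{-4}$.

The $10\ \mathrm{fb}^{-1}$ result near the resonance is also insensitive to the background estimate. With $\sigma_B=200$ ab the median count is two and the threshold rises to 490 ab. For $M_{Z'}=3$ TeV the reach is then still 2.5 TeV.

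## V. Outlook and conclusions

In the original 4321 model, the mixing that couples the leptoquark to $\tau$ and $E$ also allows a muon collider to produce $E$ singly. At the benchmark, a 3 TeV collider with $1\ \mathrm{ab}^{-1}$ reaches **2.3–2.8 TeV**, compared with the previous 1450 GeV and the pair-production ceiling of 1500 GeV. At the $10\ \mathrm{fb}^{-1}$ used in Ref. [6], it reaches **2.1–2.6 TeV** for $Z'$ masses of 2.8–3.1 TeV. Much further from the resonance, that small data set is not enough for this channel.

The gain has a price in model dependence. Pair production needs only the electroweak charges, whereas Eq. (3) needs sizeable lepton mixing and a $Z'$ in the interval (2). The result does not automatically extend to variants in which the third generation is charged under SU(4) [19], where the $Z'\tau E$ coupling can be small. I have not refitted flavour or LHC data. The $Z'$ also modifies $\mu^+\mu^-\to\tau^+\tau^-$ and may be seen there first, but that process produces no VLL.

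The signal bound holds at tree level within the detector model of Sec. III. The reach also depends on the background estimate of Table II. Both should be checked with higher-order corrections and a simulation that includes beam-induced backgrounds. Such a study could also use what was discarded here: the equally large $N\nu$ production rate, the decays to $b$ and $t$ quarks, and leptonic $\tau$ decays.

## References

[1] L. Di Luzio, A. Greljo and M. Nardecchia, Phys. Rev. D 96, 115011 (2017), arXiv:1708.08450.

[2] L. Di Luzio, J. Fuentes-Martín, A. Greljo, M. Nardecchia and S. Renner, JHEP 11 (2018) 081, arXiv:1808.00942.

[3] CMS Collaboration, arXiv:2208.09700.

[4] ATLAS Collaboration, arXiv:2503.22581.

[5] CMS Collaboration, arXiv:2612.24692.

[6] Q. Guo, L. Gao, Y. Mao and Q. Li, arXiv:2304.01885.

[7] C.-X. Yue, M.-S.-Y. Wang, X.-Y. Li and S.-Y. Zhang, arXiv:2606.27878.

[8] H. Denizli, A. Cavus and A. Senol, arXiv:2611.37016.

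[9] T. Han and T. A. Wu, arXiv:2611.15893.

[10] Y.-H. Gao, Y.-B. Liu and S. Moretti, arXiv:2610.16413.

[11] J. Kawamura and S. Raby, arXiv:2104.04461.

[12] E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. 41, 466 (1985).

[13] B. K. Bullock, K. Hagiwara and A. D. Martin, Nucl. Phys. B 395, 499 (1993).

[14] P. M. Bredt, W. Kilian, J. Reuter and P. Stienemeier, arXiv:2208.09438, Table 1.

[15] A. Costantini et al., arXiv:2005.10289.

[16] R. Ruiz, A. Costantini, F. Maltoni and O. Mattelaer, arXiv:2111.02442.

[17] A. L. Read, J. Phys. G 28, 2693 (2002).

[18] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71, 1554 (2011).

[19] J. Fuentes-Martín, G. Isidori, M. König and N. Selimović, arXiv:2009.11296.
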